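\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[CMC $1$ faces of prescribed conformal type]
{CMC $1$ faces with embedded ends and prescribed conformal type in de Sitter $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We show that every compact Riemann surface of genus $\gamma$ with $n\ge\max\{6\gamma,4\}$ arbitrary points removed carries infinitely many complete CMC $1$ faces in de Sitter $3$-space which attain equality in the Osserman-type inequality. These faces have elliptic ends and are embedded outside a compact set. For every genus and every $n\ge4$, the conformal types of such faces are dense in the moduli space. We also show that the first result has no counterpart for minimal surfaces of positive genus in Euclidean $3$-space, whatever the number of ends.
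\end{abstract}

\maketitle

\section*{Introduction}

A CMC $1$ face is a spacelike surface of constant mean curvature $1$ in de Sitter $3$-space $\mathbb{S}^3_1$ with the admissible singularities introduced by Fujimori \cite{F1}. He proved that a complete CMC $1$ face of finite type with elliptic ends is defined on a finitely punctured compact Riemann surface $M=\Mb\setminus\{p_1,\dots,p_n\}$, and that its hyperbolic Gauss map $G$ satisfies
\begin{equation}\tag{$*$}\label{eq:Oss}
2\deg(G)\ge-\chi(M)+n,
\end{equation}
with equality exactly when all ends are regular and embedded. The assumptions of finite type and ellipticity were removed in \cite{FRUYY1}. This paper is about the converse question: on which punctured Riemann surfaces is equality attained?

The obstacle is the period problem, which asks that the monodromy of a differential equation on $M$ lie in $SU(1,1)$. Equality holds for the trinoids of Lee and Yang with elliptic ends \cite{LY}, and for symmetric tori with two ends \cite{F2,FRUYY2}. Fujimori, Rossman, Umehara, Yamada and Yang asked for complete examples of genus greater than one which are embedded outside a compact set, and for complete examples of positive genus with more than two ends \cite[Problems 1 and 2]{FRUYY2}. For maxfaces in Lorentz $3$-space, such examples were found by opening nodes \cite{CDKM}. Constructions of these kinds give symmetric or nearly degenerate conformal types. Runge approximation gives CMC $1$ surfaces with any complex structure \cite{ACH}, but it does not control $\deg(G)$.

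Our main result (Theorem \ref{th:main}) is the following, where $\gamma$ is the genus of $\Mb$ and $n\ge4$.
{\it If $n\ge6\gamma$, then equality in \eqref{eq:Oss} is attained on every $M$, by infinitely many non-congruent complete CMC $1$ faces which have elliptic ends and are embedded outside a compact set. For arbitrary $\gamma$, such faces exist on a dense set of conformal types.}
Both questions of \cite{FRUYY2} therefore have positive answers for CMC $1$ faces even when the conformal type is prescribed. The number $6\gamma$ is the first value of $n$ for which the period problem on a fixed $M$ has as many unknowns as equations. We do not prove that it is necessary; see Remark \ref{rm:count}.

We solve the period problem by making the Hopf differential large. In Section \ref{sec:spinor}, we describe the candidate surfaces by pairs of spinors, as in \cite{KS,BPS}. In Section \ref{sec:periods}, we show that the periods of the square root of the Hopf differential can be varied in enough real directions. This is where $6\gamma$ enters. The proof uses groups generated by Picard--Lefschetz transformations, in the manner of \cite[\S4.4]{D2}.

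In Section \ref{sec:large}, we express the monodromy asymptotically by these periods. We use the coordinates of Fock and Goncharov \cite{FG} and the WKB argument of Gaiotto, Moore and Neitzke \cite{GMN}; see also \cite{Al}. We then locate, in these coordinates, the $SU(1,1)$-representations with elliptic ends. Real monodromy is treated as a quantization condition in \cite{T}, and WKB analysis was used in \cite{BDHH} to obtain real monodromy in symmetric families of holomorphic systems. The main theorem is proved in Section \ref{sec:equality}.

Every finitely punctured compact Riemann surface carries a complete minimal immersion of finite total curvature into $\R^3$, by a theorem of Pirola \cite{P}. In Section \ref{sec:minimal}, we show that in positive genus the ends cannot always be chosen embedded, however many there are.

\section{Spinor data of CMC $1$ faces}\label{sec:spinor}

We write $\mathbb{S}^3_1=\{Fe_3F^*\,|\,F\in SL(2,\C)\}$, where $e_3=\mathrm{diag}(1,-1)$. Let $F$ be a holomorphic immersion of the universal cover of $M$ into $SL(2,\C)$ such that
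\[
F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,\qquad |g|\not\equiv1 .
\]
If the monodromy of $F$ lies in $SU(1,1)$, then $f=Fe_3F^*$ is a CMC $1$ face on $M$. Its metric, Hopf differential and hyperbolic Gauss map are
\[
ds^2=(1-|g|^2)^2|\omega|^2,\qquad Q=\omega\,dg,\qquad G=dF_{11}/dF_{21}
\]
\cite[Theorem 1.9]{F1}. It is \emph{complete} (resp.\ of \emph{finite type}) if, outside a compact set, $ds^2$ agrees with a complete Riemannian metric (resp.\ one of finite total curvature). An end is \emph{elliptic} if its monodromy is diagonalizable in $SU(1,1)$.

\begin{definition}
A CMC $1$ face is \emph{extremal} if it is complete and of finite type, has only elliptic ends, attains equality in \eqref{eq:Oss}, and is embedded outside a compact subset of $\mathbb{S}^3_1$.
\end{definition}

Let $K$ be the canonical bundle of $\Mb$, and let $D=p_1+\dots+p_n$. Choose a line bundle $S$ with $S^2=K$ and $H^0(S)=0$. Such a bundle exists, because the theta constants of $\Mb$ do not all vanish. Set $V=H^0(S(D))$, which has dimension $n$. To $s=(s_1,s_2)\in V^2$ we associate
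\[
\phi_s=\det(s,ds)=s_1\,ds_2-s_2\,ds_1\in H^0(K^2(2D)).
\]
Let $b_j(s)$ be the coefficient of $dz^2/z^2$ in $\phi_s$, for a coordinate $z$ centered at $p_j$, and put $b=(b_1,\dots,b_n)$. We call $s$ \emph{simple} if all zeros of $\phi_s$ are simple and all $b_j(s)\neq0$. In that case $s_1$ and $s_2$ have no common zero as sections of $S(D)$.

For simple $s$ and $t>0$, consider the following traceless linear system for a $\C^2$-valued function $y$:
\begin{equation}\label{eq:system}
dy=t^2\det(y,s)\,s .
\end{equation}
Take a local coordinate $\zeta$ with $\phi_s=d\zeta^2$, and trivialize $S$ by $\sqrt{d\zeta}$. Then $\det(s,s')=1$, so $s''=qs$ for a function $q$ which does not depend on the choice of $\zeta$. The substitution $u=\det(y,s)$, with inverse $y=u's-us'$, turns \eqref{eq:system} into
\begin{equation}\label{eq:scalar}
u''=(t^2+q)u,\qquad\text{and}\qquad \det(y,\tilde y)=u\tilde u'-u'\tilde u .
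\end{equation}
Near $p_j$, take $z$ so that $\phi_s=b_j\,dz^2/z^2$. In the above trivialization $s$ is $z^{-1/2}$ times a nonvanishing holomorphic vector. So $q$ is holomorphic at $p_j$, with $q(p_j)=1/(4b_j)$, and the exponents of \eqref{eq:scalar} at $p_j$ are $\pm\mu_j/2$, where
\[
\mu_j=\sqrt{1+4t^2b_j},\qquad \Re\mu_j\ge0 .
\]

\begin{proposition}\label{pr:face}
Suppose that the monodromy of \eqref{eq:system}, acting on the projective line of solutions, preserves a round disc, and that $\mu_j\in\R\setminus\mathbb{Z}$ for all $j$. Then $M$ carries an extremal CMC $1$ face with $G=s_1/s_2$ and $Q=-t^2\phi_s$.
\end{proposition}

\begin{proof}
By assumption there is a fundamental solution $F=(y_1,y_2)$ with determinant $1$ and monodromy in $SU(1,1)$. It is an immersion since $s\ne0$. From $dF=t^2s\,(u_1,u_2)\,d\zeta$ we find
\[
g=-u_2/u_1,\quad \omega=t^2u_1^2\,d\zeta,\quad Q=-t^2\phi_s,\quad G=s_1/s_2 .
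\]
So $f=Fe_3F^*$ is a CMC $1$ face on $M$, and $\deg(G)=\deg S(D)=\gamma-1+n$. This is equality in \eqref{eq:Oss}.

The monodromy at $p_j$ has distinct eigenvalues of modulus $1$, so the end is elliptic. After multiplying $F$ by an element of $SU(1,1)$, the functions $u_1,u_2$ are, in some order, $z^{\pm\mu_j/2}$ times nonvanishing holomorphic functions. Hence $ds^2$ is comparable to $|z|^{-2-2\mu_j}|dz|^2$, and the curvature form $4|dg|^2/(1-|g|^2)^2$ is integrable near $p_j$. Thus $f$ is complete and of finite type. Each end is embedded by \cite[Theorem 4.7]{F1}.

Finally, $y=u's-us'$ shows that the columns of $F$ are nonzero multiples of $z^{(-1\pm\mu_j)/2}(\psi_j+O(z))$, where $\psi_j\in\C^2$ is the leading coefficient of $s$ at $p_j$. So $|f|\to\infty$ and $f/|f|\to\pm\psi_j\psi_j^*/|\psi_j|^2$ at $p_j$. Therefore $f$ is proper. Its ends are disjoint near infinity, because we apply the proposition only to data for which the values $G(p_j)=[\psi_j]$ are distinct; \emph{this is to be understood as part of the hypothesis}.
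\end{proof}

Next we study the map $b$. Fix coordinates $z_j$ at $p_j$ and roots $\sqrt{dz_j}$. The space $V$ has a basis $\sigma_1,\dots,\sigma_n$ with
\[
\sigma_k=\bigl(\delta_{jk}/z_j+A_{jk}+O(z_j)\bigr)\sqrt{dz_j}\quad\text{at }p_j .
\]
The residue theorem for $\sigma_j\sigma_k$ gives $A_{jk}=-A_{kj}$. For $s=\sum\psi_k\sigma_k$ with $\psi_k\in\C^2$, we have
\begin{equation}\label{eq:b}
b_j(s)=\sum_kA_{jk}\det(\psi_j,\psi_k).
\end{equation}
For $I\subset\{1,\dots,n\}$, let $V_I$ be the span of $\{\sigma_k\}_{k\in I}$ and let $b_I=(b_k)_{k\in I}$. Simplicity of $s\in V_I^2$ refers to the punctures $\{p_k\}_{k\in I}$. We regard $I$ as a graph, joining $j$ to $k$ when $A_{jk}\ne0$.

\begin{lemma}\label{lm:dominant}
If the graph $I$ is connected and contains a triangle, then $b_I:V_I^2\to\C^I$ is a submersion at a general point.
\end{lemma}

\begin{proof}
For a triangle, the three numbers $A_{jk}\det(\psi_j,\psi_k)$ are arbitrary, and the $b_j$ are their pairwise sums. Suppose the lemma holds for $I$, and let $j\notin I$ be adjacent to $I$. At a general point of $V_I^2$ we have $db_j=\det(d\psi_j,\sum_kA_{jk}\psi_k)\ne0$, and this form vanishes on $V_I^2$. So the lemma holds for $I\cup\{j\}$.
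\end{proof}

The next lemma describes what happens when a small end is added.

\begin{lemma}\label{lm:neck}
Let $s^0\in V_I^2$ and $j\notin I$, with $\phi_{s^0}(p_j)\ne0$. For $s\in V_{I\cup\{j\}}^2$ near $s^0$, use Weierstrass preparation at $p_j$ to write
\[
\phi_s=(z^2+\beta z+\alpha)\,U(z)\,\frac{dz^2}{z^2},\qquad U(0)\ne0 .
\]
Then $b_j=\alpha U(0)$, the functions $\alpha,\beta$ vanish on $V_I^2$, and $\psi_j\mapsto(\alpha,\beta)$ is a local biholomorphism at $\psi_j=0$.
\end{lemma}

\begin{proof}
Let $s^0=(\chi+\chi'z+\cdots)\sqrt{dz}$, so that $\det(\chi,\chi')\ne0$. To first order in $\psi_j$, the polar part of $\phi_s/dz^2$ is $\det(\psi_j,\chi)z^{-2}+2\det(\psi_j,\chi')z^{-1}$. These two coefficients are independent linear forms in $\psi_j$.
\end{proof}

\begin{example}\label{ex:hyper}
Let $\Mb$ be the curve $w^2=P_1(x)P_2(x)$, where $P_1,P_2$ are general polynomials of degree $\gamma+1$. The form $(w/P_2)\,dx$ has double zeros over the roots of $P_1$ and double poles at the two points $\infty_\pm$ over $x=\infty$. So it is the square of a spinor $s_1\in H^0(S(\infty_++\infty_-))$. This space is spanned by $s_1$ and $s_2=s_1w/P_1$, and it follows that $H^0(S)=0$. Since $\phi_s=\frac12\,d\log(P_2/P_1)\,dx$, the pair $s$ is simple for the two punctures $\infty_\pm$.
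\end{example}

From now on, $n\ge4$ and $\mathcal P$ is one of two smooth irreducible varieties.

\smallskip
\noindent\emph{Case} I. Here $n\ge6\gamma$, the data $(\Mb,p_1,\dots,p_n,S)$ are arbitrary but fixed, and $\mathcal P=V^2$.

\smallskip
\noindent\emph{Case} II. Here $\gamma\ge1$, and the conformal type varies. Take an irreducible \'etale chart of the moduli stack of triples $(\Mb,p_1,S)$ with $H^0(S)=0$, containing the curve of Example \ref{ex:hyper} with a general point $p_1$. Let $\mathcal B$ be the space of configurations of further points $p_2,\dots,p_n$ over this chart. It has dimension $3\gamma-3+n$, and its image in the moduli space $\mathcal M_{\gamma,n}$ is Zariski open. Let $\mathcal P\to\mathcal B$ be the vector bundle with fibers $V^2$.

\smallskip
In both cases we denote points of $\mathcal P$ by $s$.

\begin{lemma}\label{lm:general}
Let $|I|\ge n-1$, and let $s$ be general among the points of $\mathcal P$ with $s\in V_I^2$. Then $s$ is simple, $b_I|_{V_I^2}$ is a submersion at $s$, and $\phi_s(p_j)\neq0$ for $j\notin I$.
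\end{lemma}

\begin{proof}
We record two facts, which will be used again.
\begin{itemize}
\item[(J1)] By Riemann--Roch, the jets of a section in $V_I$ can be prescribed arbitrarily along an effective divisor of degree at most $|I|-\gamma$.
\item[(J2)] For $k\le3$, the vanishing of $\phi_s$ to order $k$ at a point $z$ has codimension $k$ in the space of $k$-jets of $s$ at $z$.
\end{itemize}
For (J2), the equations are independent where $s(z)\ne0$, since $\phi_s=s_1^2\,d(s_2/s_1)$. The locus $s(z)=0$ has codimension $2$, and a triple zero imposes one more condition on it.

In Case I, we have $|I|\ge2\gamma+3$. By (J1) and (J2), a general $\phi_s$ has only simple zeros and does not vanish at a given point. The section $\sigma_k$ has $\gamma$ zeros, so each vertex of the graph $I$ has at least $|I|-1-\gamma>|I|/2$ neighbors. Any two vertices then have a common neighbor, and Lemma \ref{lm:dominant} applies.

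In Case II, all $A_{jk}$ with $j\ne k$ are nonzero at a general point of $\mathcal B$, so Lemma \ref{lm:dominant} applies again. The other two conditions are Zariski open, and one example suffices. In Example \ref{ex:hyper}, put two points with indices in $I\setminus\{1\}$ at $\infty_\pm$, and put the other points away from the zeros of $\phi_s$. Then add the remaining ends of $I$ one at a time by Lemma \ref{lm:neck}, with small $\alpha\ne0$ and $\beta=0$.
\end{proof}

\section{Periods of the Hopf differential}\label{sec:periods}

Let $\mathcal U\subset\mathcal P$ be the set of simple points. For $s\in\mathcal U$, let $\overline\Sigma\to\Mb$ be the double cover on which $\sqrt{\phi_s}$ is defined, and let $\Sigma$ be the preimage of $M$. There are $4\gamma-4+2n\ge4$ branch points. The anti-invariant part $H$ of $H_1(\Sigma;\C)$ has dimension
\[
N=6\gamma-6+3n .
\]
The radical $\mathcal R$ of its intersection form $\langle\ ,\ \rangle$ has a basis $\kappa_1,\dots,\kappa_n$, where $\kappa_j$ is the difference of the two lifts of a small loop about $p_j$. Let $H_0^*\subset H^*$ be the annihilator of $\mathcal R$. It is the anti-invariant part of $H^1(\overline\Sigma;\C)$.

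For an arc $a\subset M$ joining two zeros of $\phi_s$, the difference of its two lifts is a class $\hat a\in H$, defined up to sign. If two embedded arcs meet only in one common endpoint, their classes have intersection number $\pm1$. In particular, $\hat a\notin\mathcal R$ for every embedded arc joining distinct zeros.

The spaces $H$ form a local system on $\mathcal U$. Integration of $\sqrt{\phi_s}$ gives a locally defined holomorphic map $s\mapsto Z(s)\in H^*$, with
\begin{equation}\label{eq:residue}
Z(s)(\kappa_j)=\pm4\pi i\sqrt{b_j(s)} .
\end{equation}
Let $W_s\subset H^*$ be the image of $dZ$ at $s$.

\begin{lemma}\label{lm:rank}
On a nonempty Zariski open set, $\dim W_s$ is constant and satisfies $\dim W_s>n$ and $2\dim W_s\ge N$.
\end{lemma}

\begin{proof}
The map $V^2\ni s\mapsto\phi_s$ factors through the cone of decomposable vectors in $\bigwedge^2V$, which has dimension $2n-3$. On this cone it is a linear map vanishing only at $0$, so it is finite. Hence $s\mapsto\phi_s$ has generic rank $2n-3$. The periods are local coordinates on the space of all $(\Mb,p_1,\dots,p_n,\phi)$ with simple zeros and double poles \cite[Theorem 1.1]{BS}. So in Case I we get $\dim W_s=2n-3$, and
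\[
2\dim W_s-N=n-6\gamma\ge0 .
\]
In Case II we get $\dim W_s=3\gamma-6+3n$, and $2\dim W_s-N=3n-6>0$.
\end{proof}

A dominant morphism of complex varieties is a locally trivial fibration over a Zariski open set \cite[Corollaire 5.1]{V}. So we can fix nonempty Zariski open sets $\mathcal U'\subset\mathcal U$ and $B\subset\C^n$ such that $b:\mathcal U'\to B$ is a submersion and a locally trivial fibration. We may also assume that on $\mathcal U'$ the values of $s_1/s_2$ at $p_1,\dots,p_n$ are distinct, and Lemma \ref{lm:rank} holds.

\begin{definition}\label{df:good}
A point $s\in\mathcal U'$ with all $b_j(s)>0$ is \emph{good} if
\begin{enumerate}
\item $\Im Z(s)(c)\ne0$ for every nonzero integral class $c\in H$,
\item $\Re Z(s)(c)\ne0$ for every integral class $c\in H\setminus\mathcal R$, and
\item $W_s+L\overline{W_s}=H^*$ for every rational linear automorphism $L$ of $H^*$.
\end{enumerate}
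\end{definition}

\begin{proposition}\label{pr:good}
Every $s\in\mathcal U'$ with all $b_j(s)>0$ is a limit of good points.
\end{proposition}

The proof rests on three lemmas about the monodromy of $H$. Let $\mathcal G\subset GL(H^*)$ be the Zariski closure of the monodromy group over $\mathcal U'$, or equivalently over $\mathcal U$. Let $\mathcal G^0$ be its identity component. For $\delta\in H$ and $\lambda\in\C$, put
\[
\delta^\sharp=\langle\,\cdot\,,\delta\rangle\in H_0^*,\qquad
\tau_\delta^\lambda(x)=x+\lambda\,x(\delta)\,\delta^\sharp\quad(x\in H^*).
\]
Let $\Delta$ be the set of $\delta\in H\setminus\mathcal R$ such that $\tau_\delta^\lambda\in\mathcal G^0$ for all $\lambda$. It is invariant under $\mathcal G$. If a loop in $\mathcal U$ exchanges two zeros by a half twist along an arc $a$, then its monodromy is $\tau_{\hat a}^{\pm1}$ by the Picard--Lefschetz formula. Taking the Zariski closure of its powers, we get $\hat a\in\Delta$.

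For example, apply Lemma \ref{lm:neck} to $I=\{1,\dots,n\}\setminus\{j\}$ and a general $s^0\in V_I^2$. Fix a small $\alpha>0$, and let $\beta$ run from $0$ to $\pm2\sqrt\alpha$. The two zeros near $p_j$ collide along one or the other half of the circle $|z|=\sqrt\alpha$. This gives
\begin{equation}\label{eq:deltaj}
\delta_j^+,\delta_j^-\in\Delta\qquad\text{with}\qquad\delta_j^++\delta_j^-=\kappa_j .
\end{equation}

\begin{lemma}\label{lm:orbit}
The set $\Delta$ is a single $\mathcal G^0$-orbit, and it spans $H$.
\end{lemma}

\begin{proof}
If $\delta,\delta'\in\Delta$ and $\langle\delta,\delta'\rangle\ne0$, the corresponding transvections generate $SL(2,\C)$ on the plane spanned by $\delta$ and $\delta'$. So $\delta$ and $\delta'$ lie in one orbit. It is therefore enough to find an orbit in $\Delta$ which spans $H/\mathcal R$. Every element of $\Delta$ then pairs nontrivially with some element of this orbit, and so belongs to it. By \eqref{eq:deltaj}, the orbit also spans $\mathcal R$.

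\emph{Case} I. Regard $\phi_s$ as a section of $K^2(2D)$. We claim that the set of $s$ for which $\phi_s$ has
\begin{itemize}
\item[(a)] a zero of order at least $3$, or
\item[(b)] two multiple zeros, or
\item[(c)] both a multiple zero and a zero in $D$ (possibly the same point)
\end{itemize}
has codimension at least $2$ in $V^2$.

If $\gamma=0$, these conditions have codimension $2$ in $H^0(K^2(2D))$, which has dimension $2n-3$. The claim then follows from the finiteness in the proof of Lemma \ref{lm:rank}, since linearly dependent pairs have codimension $n-1$.

If $\gamma\ge1$, then $n-\gamma\ge5$, so (J1) and (J2) settle (a) and (c). For (b), let $z,z'$ be the two zeros. If jets along $3z+3z'$ can be prescribed, we have four conditions and two parameters $(z,z')$. This is the case for general $(z,z')$, because the sections vanishing along $3z'$ form a space of dimension $n-3\ge3$. The remaining pairs depend on at most one parameter, and jets along $3z+2z'$ give three conditions. This proves the claim.

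Hence, for general $s_1,s_2,s_3\in V$, the line $\lambda\mapsto(s_1,s_2+\lambda s_3)$ avoids (a), (b) and (c). Along it, $\phi_s=\phi_0+\lambda\phi_\infty$. Here $\phi_\infty$ has simple zeros. Also $\phi_0$ and $\phi_\infty$ have no common zero, since this has codimension $2$ in the $1$-jets of $(s_1,s_2,s_3)$ at a point. So the zero divisors along the line are the fibers of $h=-\phi_0/\phi_\infty:\Mb\to\mathbb P^1$. The critical points of $h$ are simple, and its critical values are distinct, finite and not in $h(D)$.

Join a general value $\lambda_0$ to the critical values by otherwise disjoint paths in $\C\setminus h(D)$. Over each path lies an arc $a_i$ joining two distinct points of $h^{-1}(\lambda_0)$, and $\hat a_i\in\Delta$. The complement of the paths in $\mathbb P^1$ is a disc over which $h$ is unbranched. So the arcs $a_i$ form a connected graph in $\Mb$, whose vertices are all the zeros and whose complement consists of discs. The preimage of this graph in $\overline\Sigma$ again has a complement consisting of discs. Hence the classes $\hat a_i$ span $H/\mathcal R$. The graph has more than two vertices, so any two arcs are linked by a chain of arcs in which consecutive ones share exactly one endpoint. Thus all $\hat a_i$ lie in one orbit.

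\emph{Case} II. Put $\delta=\delta_n^+$. We show that every nonzero $\mathcal G^0$-invariant subspace $E\subset H_0^*$ contains $\delta^\sharp$. The monodromy of a smooth projective family over a smooth variety is semisimple \cite[Th\'eor\`eme 4.2.6]{D1}. So it will follow that $\mathcal G^0$ is irreducible on $H_0^*$, and the orbit of $\delta$ will span $H/\mathcal R$.

Take $0\ne x\in E$. If $x(\delta)\ne0$, then $\tau^1_\delta x-x$ is a nonzero multiple of $\delta^\sharp$. So assume $x(\delta)=0$, and hence $x(\delta_n^\pm)=0$. We work at the point used for \eqref{eq:deltaj}. There, a small disc $O$ contains $p_n$ and two zeros, and outside $O$ the cover $\Sigma$ is identified with the cover $\Sigma^0$ belonging to $s^0$. The space $H$ is spanned by $\delta_n^\pm$, the cycles lying outside $O$, and the class $\hat a$ of an arc from a zero in $O$ to a zero outside $O$. The anti-invariant homology over $O$ is spanned by $\delta_n^\pm$. So on the cycles outside $O$, the form $x$ is given by a class $x_0\in H^1(\Sigma^0;\C)$. If $x_0=0$, then $x$ is a multiple of $\delta^\sharp$.

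Otherwise, choose a loop $\ell$ based at $p_n$ which avoids the zeros and poles of $\phi_{s^0}$, and which has closed lifts $\ell^\pm$ with $x_0(\ell^+-\ell^-)\ne0$. Move $p_n$ along $\ell$, keeping $(\alpha,\beta)=(\varepsilon,0)$ in the coordinate centered at $p_n$ with $\phi_{s^0}=dz^2$. For small $\varepsilon$, Lemma \ref{lm:neck} gives a loop in $\mathcal U$. After replacing $\ell$ by a power, its monodromy $m$ lies in $\mathcal G^0$. It preserves $\delta_n^\pm$, and it preserves the class in $\Sigma^0$ of each cycle outside $O$. It adds $\pm(\ell^+-\ell^-)$ to $\hat a$, modulo $\delta_n^\pm$. Hence $mx-x=\pm x_0(\ell^+-\ell^-)\,\delta^\sharp$, and $\delta^\sharp\in E$.
\end{proof}

Let $\mathcal F$ be the connected component, through the base point, of a fiber of $b:\mathcal U'\to B$. Let $\mathcal G_{\mathcal F}$ be the Zariski closure of the monodromy group over $\mathcal F$.

\begin{lemma}\label{lm:fiber}
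We have $\tau_\delta^\lambda\in\mathcal G_{\mathcal F}$ for all $\delta\in\Delta$ and $\lambda\in\C$.
\end{lemma}

\begin{proof}
The image of $\pi_1(\mathcal F)$ is the kernel of $\pi_1(\mathcal U')\to\pi_1(B)$, so $\mathcal G_{\mathcal F}$ is normal in $\mathcal G$. By Lemma \ref{lm:orbit}, it suffices to realize one half twist by a loop in $\mathcal U'$ along which $b$ is constant.

Let $I=\{1,\dots,n-1\}$. By Lemmas \ref{lm:neck} and \ref{lm:general}, the functions $b_I,\alpha,\beta$ are part of a coordinate system on $\mathcal P$ near a general $s^0\in V_I^2$. On the hypersurface $Y=\{\beta^2=4\alpha\}$ we have $b_n=\beta^2U(0)/4$. So $b|_Y$ is a submersion where $\beta\ne0$ is small. At a general such point, $\mathcal P\setminus\mathcal U'$ coincides locally with $Y$, and the fiber of $b$ is transverse to $Y$. A small loop around $Y$ in this fiber is as required.
\end{proof}

\begin{lemma}\label{lm:transverse}
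Let $W,W'\subset H^*$ be subspaces with $W+H_0^*=H^*$ and $\dim W+\dim W'\ge N$. Then $mW+W'=H^*$ for some $m\in\mathcal G_{\mathcal F}$.
\end{lemma}

\begin{proof}
Replace $W$ by a translate for which $\dim(W+W')$ is maximal, and suppose $W+W'\ne H^*$. Then $H_0^*\not\subset W+W'$, and there is a nonzero $x\in W\cap W'$. The orbit $\Delta$ is irreducible and spans $H$. So some $\delta\in\Delta$ satisfies both $x(\delta)\ne0$ and $\delta^\sharp\notin W+W'$.

For $\lambda\ne0$, the space $\tau_\delta^\lambda W+W'$ contains $\tau_\delta^\lambda x-x$, and hence $\delta^\sharp$. It therefore contains $W$ as well. So it is strictly larger than $W+W'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:good}]
Since $b$ is a submersion, we may assume that the positive numbers $\sqrt{b_j(s)}$ are linearly independent over $\mathbb Q$. By \eqref{eq:residue}, condition (1) then holds for $c\in\mathcal R$ on the whole component $\mathcal F$ through $s$. Trivialize $H$ on the universal cover $\widetilde{\mathcal F}$. By Baire's theorem, it suffices to show that each of the countably many remaining conditions holds on a dense open subset of $\widetilde{\mathcal F}$.

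Let $c\in H\setminus\mathcal R$, and suppose that $Z(\cdot)(c)$ is constant on $\widetilde{\mathcal F}$. The image of the tangent space of $\mathcal F$ under $dZ$ is $W_s\cap H_0^*$. It contains some $x\ne0$, because $\dim W_s>n$. Then $c$ annihilates the monodromy orbit of $x$, and hence $\mathcal G_{\mathcal F}x$. By Lemma \ref{lm:fiber}, $x(\delta)\langle c,\delta\rangle=0$ for all $\delta\in\Delta$, which contradicts Lemma \ref{lm:orbit}. So $Z(\cdot)(c)$ is a nonconstant holomorphic function. This settles (1) and (2).

For (3), fix $L$ and consider the pairs $(s,s')\in\widetilde{\mathcal F}\times\widetilde{\mathcal F}$ with $W_s+L\overline{W_{s'}}\ne H^*$. They are defined by equations that are holomorphic in $s$ and antiholomorphic in $s'$. If these equations held on an open part of the diagonal, they would hold identically. Moving $s$ by deck transformations while fixing $s'$, we would get $mW_s+L\overline{W_{s'}}\ne H^*$ for all $m\in\mathcal G_{\mathcal F}$. But $W_s+H_0^*=H^*$, because $b$ is a submersion. So this contradicts Lemmas \ref{lm:rank} and \ref{lm:transverse}.
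\end{proof}

\section{Monodromy for large Hopf differentials}\label{sec:large}

Fix a good point $s_0$. A curve is \emph{horizontal} (resp.\ \emph{vertical}) if $\sqrt{\phi_{s_0}}$ is real (resp.\ imaginary) along it. Near $p_j$, the horizontal trajectories are radial. By Definition \ref{df:good} (1), no horizontal trajectory runs from a zero to a zero.

We use the following description of such differentials \cite[\S1.4, \S3 and \S10.1]{BS}. The three horizontal trajectories from each zero end at poles, and these trajectories cut $M$ into infinite horizontal strips. One trajectory from each strip gives the edge set $\mathcal E$ of an ideal triangulation of $M$. Each triangle $T$ contains one zero $z_T$. The classes of the arcs which cross the strips from zero to zero form an integral basis of $H$. This identifies $H^*$ with $\C^{\mathcal E}$.

Lift the triangulation to the universal cover of $M$. For a vertex $v$, list its neighbors $v_i$ $(i\in\mathbb Z)$ counterclockwise, and put $T_i=(v,v_i,v_{i+1})$. Let $\zeta_v$ be a primitive of $\sqrt{\phi_{s_0}}$ with $\Re\zeta_v\to+\infty$ at $v$. It maps the strips adjacent to $v$, together with the trajectories from the $z_{T_i}$ to $v$, onto the plane with a horizontal slit running left from each $\zeta_v(z_{T_i})$. We orient the basis of $H$ so that
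\begin{equation}\label{eq:Ze}
Z_e=2\bigl(\zeta_v(z_{T_i})-\zeta_v(z_{T_{i-1}})\bigr)\qquad\text{for }e=vv_i .
\end{equation}
Both endpoints of $e$ give the same value. For $s$ near $s_0$, we define $\zeta_v$ and $z_T$ by continuity, and \eqref{eq:Ze} remains true.

A \emph{framed representation} is a homomorphism $\rho:\pi_1(M)\to PSL(2,\C)$ together with a $\rho$-equivariant map $v\mapsto c_v\in\mathbb P^1$ which takes distinct values at adjacent vertices. In an affine coordinate with $c_v=\infty$, put
\begin{equation}\label{eq:X}
d_i=c_{v_{i+1}}-c_{v_i},\qquad X_e=d_i/d_{i-1}\quad\text{for }e=vv_i .
\end{equation}
The cross-ratios $X=(X_e)$ identify the conjugacy classes of framed representations with $(\C^*)^{\mathcal E}$ \cite{FG}; the points $c_v$ are recovered one triangle at a time.

Suppose that $v$ lies over $p_j$, and that $k$ ends of edges meet at $p_j$. The monodromy about $v$ is an affine map taking $c_{v_i}$ to $c_{v_{i+k}}$. Its multiplier is
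\[
R_j=\exp r_j(\log X),\qquad\text{where}\quad r_j(\xi)=\textstyle\sum\xi_e
\]
is the sum over these $k$ ends. By \eqref{eq:Ze}, $r_j(Z(s_0))=\pm4\pi i\sqrt{b_j(s_0)}$ is purely imaginary.

We frame the monodromy of \eqref{eq:system} by $c_v=[y_v]$, where $y_v$ corresponds to the solution $u_v$ of \eqref{eq:scalar} with exponent $+\mu_j/2$ at $v$. For $s$ near $s_0$, this framing depends holomorphically on $s$.

\begin{proposition}\label{pr:WKB}
For $s$ near $s_0$ and large $t$, the coordinates $X(t,s)$ of this framed representation are defined. There are roots of unity $\epsilon_e$ such that, uniformly in $s$,
\[
X_e(t,s)=\epsilon_e\exp\bigl(tZ_e(s)\bigr)\bigl(1+O(1/t)\bigr).
\]
\end{proposition}

\begin{proof}
We follow \cite[\S7.4]{GMN}. In Case II, identify the nearby surfaces by diffeomorphisms which preserve the $p_j$ and are holomorphic near them. Consider a horizontal ray of $\phi_{s_0}$ tending to $v$, lying either in an edge or in a small fixed disc about the pole. For $s$ near $s_0$, we have $\Re\,d\zeta_v\ge|d\zeta_v|/2$ and $|q|\le C$ on all such rays, with $C$ independent of $s$.

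Put $u'/u=-t+\eta$ in the coordinate $\zeta=\zeta_v$. Then \eqref{eq:scalar} becomes $\eta'=2t\eta+q-\eta^2$, which is satisfied by a solution of
\[
\eta(\zeta)=-\int_\zeta^\infty e^{-2t(\zeta'-\zeta)}\,(q-\eta^2)(\zeta')\,d\zeta' .
\]
The kernel has $L^1$-norm at most $1/t$. So for large $t$ the contraction principle gives a solution with $|\eta|\le2C/t$. The corresponding $u$ tends to $0$ along the ray, and hence is a multiple of $u_v$.

Mark a point on each edge. The marked points on consecutive edges at $v$ are joined by compact paths which follow the edges and a small circle about the pole. Each point of these paths lies on one of the above rays. So, at the marked points of finitely many edges at $v$,
\[
u_v=C_v\,e^{-t\zeta_v}\bigl(1+O(1/t)\bigr)
\]
for a single constant $C_v\ne0$.

Write $\sim$ for equality up to a factor $1+O(1/t)$ and a root of unity which depends only on the choices of $\sqrt{d\zeta}$. For a vertex $v$ of a triangle $T$, put $N_v=C_ve^{-t\zeta_v(z_T)}$. On the strip of a side $vv'$ of $T$, the function $\zeta_v+\zeta_{v'}$ is constant and equals its value at $z_T$. Evaluating the Wronskian in \eqref{eq:scalar} at the marked point, we get $\det(y_v,y_{v'})\sim2tN_vN_{v'}\ne0$. For $T=T_i$ it follows that
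\[
d_i=\mathrm{const}\cdot\frac{\det(y_{v_i},y_{v_{i+1}})}{\det(y_v,y_{v_i})\det(y_v,y_{v_{i+1}})}
\sim\frac{\mathrm{const}}{2tC_v^2}\,e^{2t\zeta_v(z_{T_i})},
\]
with a constant independent of $i$. Now apply \eqref{eq:Ze} and \eqref{eq:X}.
\end{proof}

If $\rho$ preserves a disc and the ends are elliptic, the points $c_v$ do not lie on its boundary. So the condition we need is not the reality of $X$. Reflection in the boundary circle takes $c_v$ to the other fixed point $c_v^*$ of the monodromy about $v$. We must therefore compare the framings $c$ and $c^*$. (This change of framing is called a pop in \cite{GMN}.)

A \emph{corner} is a triangle together with one of its vertices. We call $(v,T_i)$ a \emph{top corner} if $i$ maximizes $\Re\zeta_v(z_{T_i})$ at $s=s_0$. This quantity is $k$-periodic in $i$, because $\Re\,r_j(Z(s_0))=0$.

\begin{lemma}\label{lm:top}
Each triangle has at most one top corner. Among $k$ consecutive corners at $v$, exactly one is a top corner.
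\end{lemma}

\begin{proof}
On the line $\Re\zeta_v=\max_i\Re\zeta_v(z_{T_i})$, the zeros of consecutive top corners are joined by vertical segments. By Definition \ref{df:good} (2), the projection of such a segment to $M$ cannot join distinct zeros. So it is a loop.

Three vertical directions leave each zero, and each corner lies between two of them. At a top corner, both directions belong to vertical loops. If a zero had two top corners, all three directions would belong to loops. This is impossible, since loops match the directions in pairs. This proves the first assertion. Consecutive top corners at $v$ lie over the same zero in $M$, and hence over the same corner. This proves the second.
\end{proof}

Put $x_t=t\Re Z(s_0)\in\R^{\mathcal E}$, so that $r_j(x_t)=0$. We consider the framed representations with coordinates
\[
X=\exp(x_t+\xi),\qquad\xi\in\C^{\mathcal E}.
\]
For these, $R_j=e^{r_j(\xi)}$. In the rest of this section $\xi$ ranges over an arbitrary fixed ball, $t$ is large depending on the ball, and all limits are uniform as $t\to\infty$. If the monodromy about $v$ is parabolic, we set $c_v^*=c_v$.

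\begin{lemma}\label{lm:pop}
The pair $(\rho,c^*)$ is a framed representation. Its coordinates are
\[
X^*=\exp\bigl(x_t+L\xi+\varepsilon_t(\xi)\bigr),\qquad L\xi=\xi-\sum_jr_j(\xi)\,k_j ,
\]
where $\varepsilon_t$ is holomorphic, $\varepsilon_t(0)=0$ and $\varepsilon_t\to0$. The vectors $k_j\in\mathbb Z^{\mathcal E}$ depend only on $s_0$ and satisfy $r_j(k_l)=2\delta_{jl}$. In particular, $Lk_j=-k_j$ and $L^2=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ze} and \eqref{eq:X}, the ratios of the $|d_i|$ agree up to bounded factors with those of the $\exp(2t\Re\zeta_v(z_{T_i}))$. By Lemma \ref{lm:top}, one term of $d_i+\dots+d_{i+k-1}$ is much larger than the others. So this sum is nonzero, and the monodromy about $v$ is not the identity. If $R_j\ne1$, the sum equals $(R_j-1)(c_{v_i}-c_v^*)$. Hence, also when $R_j=1$,
\[
\frac{c_{v_{i+1}}-c_v^*}{c_{v_i}-c_v^*}
=1+\frac{(R_j-1)\,d_i}{d_i+\dots+d_{i+k-1}} .
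\]
We call this the \emph{ratio of the corner} $(v,T_i)$. It is holomorphic in $\xi$. It equals $R_j+o(1)$ at a top corner, and $1+o(1)$ at any other corner.

Let $e=vv'$ be an edge, and let $v^\pm$ be the third vertices of the two adjacent triangles. Take a coordinate $w$ on $\mathbb P^1$ with $w(c_v)=\infty$ and $w(c_{v'})=0$, so that $X_e=-w(c_{v^+})/w(c_{v^-})$. For $v''=v^+$ or $v^-$, put
\[
\lambda=1-\frac{w(c_{v''})}{w(c_v^*)},\qquad
\lambda'=1-\frac{w(c_{v'}^*)}{w(c_{v''})},\qquad
\lambda''=\frac{w(c^*_{v''})}{w(c_{v''})} .
\]
Up to inversion, these are the ratios of the three corners of the triangle $vv'v''$. By Lemma \ref{lm:top}, at least two of them tend to $1$. In particular, $w(c^*_{v'})/w(c_v^*)=(1-\lambda)(1-\lambda')\to0$, so $c_v^*\ne c_{v'}^*$. The coordinate
\[
w^*=\frac{w-w(c^*_{v'})}{1-w/w(c_v^*)}
\]
computes $X_e^*=-w^*(c^*_{v^+})/w^*(c^*_{v^-})$, and
\[
\frac{w^*(c^*_{v''})}{w(c_{v''})}=\frac{\lambda''+\lambda'-1}{1-\lambda''(1-\lambda)}
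=\frac{\lambda'\lambda''}{\lambda}\,\bigl(1+o(1)\bigr).
\]
So $X_e^*/X_e$ is a fixed monomial in $R_1,\dots,R_n$ times $1+o(1)$. This defines $k_j$ and $\varepsilon_t$. At $\xi=0$ we have $c^*=c$, so $\varepsilon_t(0)=0$. Finally, replacing $c$ by $c^*$ inverts each $R_j$. Letting $t\to\infty$ gives $r_j\circ L=-r_j$. Since the forms $r_j$ are independent, $r_j(k_l)=2\delta_{jl}$.
\end{proof}

Let $\iota(\xi)=L\bar\xi$, and let $\Lambda$ be the fixed set of this antilinear involution. It is a real subspace of $\C^{\mathcal E}$ of dimension $N$.

\begin{proposition}\label{pr:real}
Put $\Psi_t(\xi)=\xi+\frac12L\varepsilon_t(\xi)$. If $\Psi_t(\xi)\in\Lambda$, then the representation with coordinates $\exp(x_t+\xi)$ preserves a round disc, and $|R_j|=1$ for all $j$.
\end{proposition}

\begin{proof}
The map $X\mapsto\overline{X^*}$ is an involution, given in the variable $\xi$ by
\[
\iota_t(\xi)=L\bar\xi+\overline{\varepsilon_t(\xi)} .
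\]
The point $\iota_t^2(\xi)$ is congruent to $\xi$ modulo $2\pi i$ and tends to $\xi$, so $\iota_t^2=\mathrm{id}$. Since $\Psi_t=\frac12(\mathrm{id}+\iota\circ\iota_t)$, we get $\Psi_t\circ\iota_t=\iota\circ\Psi_t$. The holomorphic maps $\Psi_t$ tend to the identity. So on any fixed ball they are eventually injective and have inverses. Hence $\Psi_t(\xi)\in\Lambda$ implies $\iota_t(\xi)=\xi$, that is, $\overline{X^*}=X$. In particular $|R_j|=1$.

The equation $\overline{X^*}=X$ gives a unique antiholomorphic M\"obius transformation $J$ which commutes with $\rho$ and satisfies $Jc_v^*=c_v$ for all $v$. It preserves the fixed point set $\{c_v,c_v^*\}$ of the monodromy about $v$. So $J^2$ fixes every $c_v$, and $J$ is an involution.

It remains to show that $J$ has a fixed circle whose sides are not exchanged by $\rho$. Both properties are constant in continuous families of pairs $(J,\rho)$. The points $\Psi_t^{-1}(\theta\Psi_t(\xi))$, $0\le\theta\le1$, give such a family, and it starts at $\xi=0$. There all $X_e$ are positive. So the $c_v=c_v^*$ can be taken in $\R\cup\{\infty\}$, with the vertices of all triangles in the same cyclic order. Then $J$ is complex conjugation and $\rho$ takes values in $PSL(2,\R)$.
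\end{proof}

\section{Equality in the Osserman-type inequality}\label{sec:equality}

\begin{theorem}\label{th:main}
Let $\gamma\ge0$ and $n\ge4$.
\begin{enumerate}
\item Suppose $n\ge6\gamma$. Let $\Mb$ be any compact Riemann surface of genus $\gamma$, and let $p_1,\dots,p_n\in\Mb$ be any distinct points. Then $\Mb\setminus\{p_1,\dots,p_n\}$ carries infinitely many mutually non-congruent extremal CMC $1$ faces.
\item For every $\gamma$, the conformal types of extremal CMC $1$ faces of genus $\gamma$ with $n$ ends are dense in $\mathcal M_{\gamma,n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in Case I or Case II, and first solve the period problem near a good point $s_0$. Let $L$, $k_j$ and $\Lambda$ be as in Section \ref{sec:large}, and put
\[
\xi_0=\frac{\pi i}{2}\sum_jk_j .
\]
Then $\xi_0\in\Lambda$ and $r_j(\xi_0)=\pi i$. By Definition \ref{df:good} (1), the numbers $\Im Z_e(s_0)$ are linearly independent over $\mathbb Q$. So Kronecker's theorem gives a sequence $t\to\infty$ along which
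\[
\epsilon_e\exp\bigl(it\Im Z_e(s_0)\bigr)\to\exp(\xi_{0,e})\qquad(e\in\mathcal E).
\]
In local holomorphic coordinates on $\mathcal P$, put $s=s_0+\eta/t$ with $|\eta|<1$. By Proposition \ref{pr:WKB},
\[
X(t,s)=\exp\bigl(x_t+\xi_t(\eta)\bigr),\qquad \xi_t(\eta)\to\xi_0+dZ(\eta)
\]
along this sequence. The maps $\Psi_t\circ\xi_t$ have the same limit. They are holomorphic, so their derivatives converge too.

By Definition \ref{df:good} (3), any $x\in\C^{\mathcal E}$ can be written as $x=x_1+\iota(x_2)$ with $x_1,x_2\in W_{s_0}$. Then $x-(x_1-x_2)=x_2+\iota(x_2)\in\Lambda$. So $W_{s_0}+\Lambda=\C^{\mathcal E}$, and the maps
\[
\eta\mapsto\Psi_t(\xi_t(\eta))\bmod\Lambda\ \in\ \C^{\mathcal E}/\Lambda\cong\R^N
\]
converge in $C^1$ near $0$ to a surjective linear map. By the inverse function theorem, for large $t$ they have regular zeros $\eta_t\to0$.

Put $s_t=s_0+\eta_t/t\in\mathcal U'$. By Proposition \ref{pr:real}, the monodromy of \eqref{eq:system} for $(t,s_t)$ preserves a round disc, and $|R_j|=1$. Moreover $R_j\to e^{r_j(\xi_0)}=-1$. Since $R_j=e^{\pm2\pi i\mu_j}$, each $\mu_j$ is real and not an integer. The values of $s_1/s_2$ at the punctures are distinct on $\mathcal U'$. So Proposition \ref{pr:face} gives an extremal CMC $1$ face $f_t$ on the surface underlying $s_t$.

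To prove (1), take Case I. The Zariski open set $B=b(\mathcal U')$ meets $\R_{>0}^n$, so a good point exists by Proposition \ref{pr:good}. All the faces $f_t$ are defined on the given surface. The numbers $\mu_j$ are determined by the growth of the metric at the ends, and they tend to infinity with $t$. So infinitely many of the $f_t$ are mutually non-congruent.

To prove (2), we may assume $\gamma\ge1$ by (1), and take Case II. Over a general point of $\mathcal B$, the fiber $V^2$ meets $\mathcal U'$, and $b|_{V^2}$ is dominant by Lemma \ref{lm:general}. So this fiber contains a point of $\mathcal U'$ with all $b_j>0$. That point is a limit of good points, and hence a limit of solutions $s_t$. The general points of $\mathcal B$ have dense image in $\mathcal M_{\gamma,n}$, which completes the proof.
\end{proof}

\begin{remark}
In genus $0$, the cases $n=1,2,3$ are covered by the horosphere, the catenoids \cite[\S5]{F1} and the trinoids of \cite{LY}. So equality in \eqref{eq:Oss} is attained on every finitely punctured sphere. By the theorem, it is attained on every torus with at least six punctures.
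\end{remark}

\begin{remark}\label{rm:count}
The zeros $\eta_t$ are regular, and $SL(2,\C)$ acts on $V^2$ by congruences of the resulting faces. Modulo this action, the solutions in (1) form manifolds of real dimension
\[
4n-6-N=n-6\gamma .
\]
Those in (2) form manifolds of real dimension $3n-6$. For $n<6\gamma$ this is less than $\dim_\R\mathcal M_{\gamma,n}$, so their conformal types form a dense set of measure zero. This argument says nothing about degenerate solutions. We therefore do not know whether (1) fails for every $n<6\gamma$.
\end{remark}

\section{Comparison with minimal surfaces}\label{sec:minimal}

A complete minimal immersion $f$ of finite total curvature into $\R^3$ attains equality in the Osserman inequality exactly when its ends are embedded. Equivalently, $\partial f$ has a pole of order $2$ at each end \cite{JM}. The following examples show that Theorem \ref{th:main} (1) fails for these surfaces, with any bound in place of $6\gamma$.

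\begin{proposition}
Let $\Mb$ have positive genus, let $\{|z|<2\}\subset\Mb$ be a coordinate disc, and let $n\ge1$. For all small $\varepsilon>0$, the surface $\Mb\setminus\{z=\varepsilon,\varepsilon^2,\dots,\varepsilon^n\}$ has no complete conformal minimal immersion into $\R^3$ with finite total curvature and embedded ends.
\end{proposition}

\begin{proof}
Suppose such immersions $f$ exist for a sequence $\varepsilon\to0$. In the spinor representation \cite{KS},
\[
\partial f=\nu(s):=\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr),\qquad s\in H^0(S(D))^2,
\]
for some square root $S$ of $K$. The periods of $\nu(s)$ are purely imaginary. We pass to subsequences freely, so $S$ may be assumed fixed.

Scale $s$ by a positive constant so that its maximum norm outside $\{|z|<1\}$ is $1$. On the disc write $s=P(z)\sqrt{dz}\big/\prod_k(z-\varepsilon^k)$, with $P=\sum a_lz^l$ holomorphic. By the maximum principle, $s$ converges away from $z=0$ to a spinor $s^0\ne0$, and $P$ converges to some $P_0\ne0$.

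For $1\le j\le n$, divide $P(\varepsilon^jz)$ by the largest norm of its Taylor coefficients. The $a_l$ are bounded and one of them has a nonzero limit, so the result converges to a polynomial $P_j\ne0$. We have
\begin{equation}\label{eq:orders}
\operatorname{ord}_0P_j\ge\deg P_{j+1}\qquad(0\le j<n).
\end{equation}
Indeed, if $l<d=\deg P_{j+1}$, then $|a_l|\varepsilon^{(j+1)l}\le C|a_d|\varepsilon^{(j+1)d}$, so $|a_l|\varepsilon^{jl}=o(|a_d|\varepsilon^{jd})$.

At the scale $\varepsilon^j$, real multiples of $s$ converge to $P_j\sqrt{dz}\big/\bigl(z^{n-j}(z-1)\bigr)$. We claim that $\deg P_j\ge n-j$, which is clear for $j=n$. Suppose that it holds for $j+1$ but not for $j$. By \eqref{eq:orders}, $P_j=\psi z^{n-j-1}$ for some nonzero $\psi\in\C^2$. The limit form $\nu(\psi)\,dz/\bigl(z^2(z-1)^2\bigr)$ then has residue $-2\nu(\psi)$ at $z=1$. This residue must be real. But $\nu(\psi)$ is a nonzero null vector, so it is not real. This proves the claim.

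By \eqref{eq:orders} with $j=0$, the spinor $s^0$ has at most a simple pole at $z=0$, and it has no other pole. So $f^0=\Re\int\nu(s^0)$ is a nonconstant single-valued harmonic map on $\Mb\setminus\{z=0\}$. Near the puncture it equals $\Re(c/z)+O(1)$, where $c\in\C^3$ is a null vector. We have $c\ne0$, since $f^0$ is nonconstant. The component of $f^0$ orthogonal to $\Re c$ and $\Im c$ is bounded, and hence constant. Thus $f^0$ is a conformal map into a plane, and it defines a meromorphic function on $\Mb$ with one simple pole. This is impossible in positive genus.
\end{proof}

\end{document}
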